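\documentclass[aps,twocolumn,amsmath,amssymb,amsfonts]{revtex4}

\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\bra}[1]{\langle #1 |}
\newcommand{\braket}[2]{\langle #1 | #2 \rangle}
\newcommand{\veps}{\varepsilon}
\newcommand{\ri}{\mathrm{i}}

\begin{document}

\title{Ballistic population transfer in a chain of quantum dots\\ with unknown tunnel couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast an electron can be moved through a chain of $N$ quantum dots whose time-dependent tunneling rates are bounded by $t$. For known couplings, the shortest time for complete transfer is $[N/2+\Theta(N^{1/3})]/t$, and we give pulses in closed form that attain this order. The best static couplings need about $\pi N/(4t)$. We then let the strength of each coupling be an unknown constant between $\gamma t$ and $t$. We construct a single pulse sequence that works for all such chains, has an error decreasing faster than any power of $N$, and lasts at most $[1+C(1-\gamma)^{2/5}]N/(2\gamma t)$, where $C$ is an absolute constant. This time is optimal up to the factor in brackets, whereas correcting the bonds one after another requires a time of order $N\ln N$. The sequence is based on an echo in which one half of the wavepacket cancels the amplitude left behind by the other half.
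\end{abstract}

\maketitle

\section{Introduction}

Two methods for moving population along a chain of quantum states have long been known in atomic physics. In the first, static couplings imitate a spin in a magnetic field \cite{CookShore}. In the second, a dark state is rotated adiabatically by pulses in the counterintuitive order \cite{multiSTIRAP}. Petrosyan and Lambropoulos \cite{PL} described both for an electron in a chain of $N$ quantum dots (QDs); see also Refs.~\cite{PST,GCHH}. They pointed out that the first method is fast but needs accurate tunneling rates, while the second tolerates inaccurate rates but is slower. Later simulations supported this trade-off \cite{PNL}.

Much has since been learned about the speed. Let every tunneling rate be bounded by $t$, and measure time in units of $t^{-1}$. With static couplings, complete transfer takes at least $\frac{\pi}{4}\sqrt{N^2-1}$, and the spin couplings are optimal \cite{Yung}. Measurements can lower the mean time by a fraction of order $N^{-2}$ \cite{XKT}. Approximate transfer is possible in a time close to $N/2$, set by the largest group velocity. This follows from work on wavepackets of width $N^{1/3}$ and on modified end couplings \cite{packets}, and from numerical optimal control and band theory \cite{QSL}. For complete transfer with time-dependent couplings, numerical optima and a lower bound about $2\%$ below them are known under a different constraint, on the sum of the squared couplings \cite{brach}. Optimal pulses for a family of constraints have been found for short chains \cite{family}.

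Robustness has been pursued through topological and accelerated adiabatic schemes \cite{topo}, whose tolerance to disorder is assessed mostly by simulation. Other schemes use parallel chains together with measurements or error correction \cite{parallel}. In a single chain, a guarantee for all values of the couplings can be obtained by crossing each bond with an optimal composite pulse \cite{LYC,GSLW}. The error per bond must then decrease with $N$, and the total time is of order $N\ln N$. We know of no earlier guarantee of this kind with a better scaling.

Here we obtain two results. First, for known couplings and every $N\ge2$, the shortest time $T_N$ for complete transfer obeys
\begin{subequations}\label{res1}
\begin{align}
T_N&\ge\frac{N-1}{2}+\left[\frac{N-1}{6(\pi+2)}\right]^{1/3},\label{low}\\
T_N&\le\frac{\pi(N+w-3)}{w\sin(2\pi/w)}\quad\text{for all integers } w\ge3.\label{up}
\end{align}
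\end{subequations}
Together these give $T_N=N/2+\Theta(N^{1/3})$. What is new relative to Refs.~\cite{packets,QSL} is that the transfer is exact and that no control can remove the $N^{1/3}$ term.

Our second and main result is that robustness is compatible with ballistic transfer. Let each tunneling rate be multiplied by its own unknown static factor in $[\gamma,1]$. \emph{For every $0<\gamma<1$ and all $N\ge N_0(\gamma)$ there is a pulse sequence, depending only on $N$ and $\gamma$, whose duration $T$ and transfer probability $F$ satisfy, for all values of these factors,}
\begin{subequations}\label{res2}
\begin{align}
T&\le\frac{N}{2\gamma}\left[1+C(1-\gamma)^{2/5}\right],\label{time}\\
1-F&\le\exp\left(-N^{1/(3\ln\ln N)}\right),\label{err}
\end{align}
\end{subequations}
\emph{where $C$ is an absolute constant.} No measurements or extra dots are used. Any sequence needs $T\ge F(N-1)/(2\gamma)$ when all factors equal $\gamma$. The time (\ref{time}) is therefore optimal up to an absolute factor for any strength of disorder, and this factor tends to one for weak disorder.

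Section~\ref{sec:form} defines the control problem. We derive Eqs.~(\ref{res1}) in Section~\ref{sec:fast} and Eqs.~(\ref{res2}) in Section~\ref{sec:robust}. Section~\ref{sec:concl} discusses the scope of the results.

\section{Mathematical formalism}
\label{sec:form}

We use the single-electron model of Ref.~\cite{PL}, with $\hbar=t=1$. The amplitude $A_j$ of the state $\ket{j}$, in which the electron occupies dot $j$, obeys
\begin{equation}
\ri\dot A_j=\veps_jA_j+t_{j-1}A_{j-1}+t_jA_{j+1},\label{eom}
\end{equation}
where $t_0=t_N=0$ and the overdot denotes the derivative with respect to time $\tau$. We write $H(\tau)$ for the corresponding Hamiltonian. It does not act on the spin, so a spin qubit travels with the electron and the overall phase of the transfer is irrelevant.

The rates and energies are restricted by
\begin{equation}
t_j(\tau)=g_ju_j(\tau),\quad 0\le u_j(\tau)\le1,\quad|\veps_j(\tau)|\le1.
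\end{equation}
A \emph{sequence} is a choice of piecewise continuous controls $u_j,\veps_j$ on an interval $[0,T]$. The constants $g_j\in[\gamma,1]$ are arbitrary, and the sequence may not depend on them. Known couplings correspond to $\gamma=1$. The electron starts in $\ket{1}$, and $F=|A_N(T)|^2$. By the \emph{error} of a sequence we mean the largest value of $\sqrt{1-F}$ over all $g_1,\dots,g_{N-1}$.

We need two consequences of Eq.~(\ref{eom}). The first is the continuity equation for the populations $p_j=|A_j|^2$,
\begin{equation}
\dot p_j=I_{j-1}-I_j,\qquad|I_j|\le g_j(p_j+p_{j+1}),\label{cont}
\end{equation}
with currents $I_j=2t_j\,\mathrm{Im}(A_jA_{j+1}^*)$. If all $g_j=\gamma$, the mean position $\sum_jjp_j$ changes at the rate $\sum_jI_j\le2\gamma$. This gives the bound $T\ge F(N-1)/(2\gamma)$ quoted above.

The second is that any sequence can be undone without knowing the $g_j$. Let $U$ be its propagator on a segment of the chain whose outer barriers are closed, and let $Z=\sum_j(-1)^j\ket{j}\bra{j}$ on that segment. The controls $u_j(T-\tau)$ and $-\veps_j(T-\tau)$ give the Hamiltonian $-ZH(T-\tau)Z$, whose propagator is $ZU^{-1}Z$. The operator $Z$ itself is produced by closing all barriers of the segment and setting $\veps_j=1$ on its odd dots for a time $\pi$. Hence $U^{-1}$ is realized exactly in time $T+2\pi$.

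\section{Fastest complete transfer between the end dots}
\label{sec:fast}

We first take $\gamma=1$ and look for pulses that give $F=1$. With $\veps_j=0$ and $A_j=(-\ri)^{j-1}B_j$, Eq.~(\ref{eom}) becomes real,
\begin{equation}
\dot B_j=t_{j-1}B_{j-1}-t_jB_{j+1}.\label{real}
\end{equation}
For uniform couplings $t_j=1$, a localized packet disperses. The extended wave $1-\cos(kj-2\tau\sin k)$, however, solves Eq.~(\ref{real}) on an infinite chain and keeps its shape. We will cut out one period of this wave and adjust the couplings so that it still solves the equation.

Fix an integer $w\ge3$ and put
\[
v=\frac{w}{\pi}\sin\frac{2\pi}{w},\qquad x(\tau)=2-w+v\tau.
\]
For all integers $j$ define
\begin{equation}
f_j=\sqrt{\frac{8}{3w}}\,\sin^2\frac{\pi(j-x)}{w}\quad\text{if } x\le j\le x+w,
\end{equation}
and $f_j=0$ otherwise. The identity $8\sin^4\theta=3-4\cos2\theta+\cos4\theta$ shows that $\sum_jf_j^2=1$.

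While $x$ lies between two consecutive integers, $f_j$ is positive exactly on the $w$ sites from $l=\lceil x\rceil$ to $r=l+w-1$. There it is proportional to the extended wave with $k=2\pi/w$, up to a shift. Thus $\dot f_j=f_{j-1}-f_{j+1}$ on these sites, provided $f_{l-1}$ is read as $f_r$ and $f_{r+1}$ as $f_l$. It follows that, for all $j$,
\begin{equation}
\frac{d}{d\tau}f_j^2=J_{j-1}-J_j,\label{fcont}
\end{equation}
where $J_j=2(f_jf_{j+1}-f_lf_r)$ for $l\le j<r$ and $J_j=0$ otherwise. The sites $l$ and $r$ are less than one unit away from the edges of the packet, and the other occupied sites are farther from both edges. Therefore $f_l$ and $f_r$ are the two smallest of the $w$ amplitudes, and
\begin{equation}
0\le J_j\le2f_jf_{j+1}.\label{Jb}
\end{equation}

In the finite chain, we let the end dots hold the parts of the packet that lie beyond them:
\[
B_1=\Big(\sum_{j\le1}f_j^2\Big)^{1/2},\qquad B_N=\Big(\sum_{j\ge N}f_j^2\Big)^{1/2},
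\]
and $B_j=f_j$ for $1<j<N$. The pulses on the bonds $1\le j<N$ are
\begin{equation}
t_j=\frac{f_jf_{j+1}-f_lf_r}{B_jB_{j+1}}\quad\text{if } l\le j<r,\label{pulses}
\end{equation}
and $t_j=0$ otherwise. Since $B_j\ge f_j$, Eq.~(\ref{Jb}) gives $0\le t_j\le1$.

By construction $2t_jB_jB_{j+1}=J_j$. Equation~(\ref{fcont}), summed over $j\le1$ or $j\ge N$ in the case of an end dot, is then Eq.~(\ref{real}) multiplied by $2B_j$. This proves Eq.~(\ref{real}) where $B_j>0$. An empty dot has its adjacent couplings switched off, so the equation holds there too. The $B_j$ are continuous when $x$ passes through an integer, and hence they solve Eq.~(\ref{real}) at all times. We have $B_1=1$ at $\tau=0$, and $B_N=1$ when $x=N-1$, that is, at $\tau=(N+w-3)/v$. This proves Eq.~(\ref{up}).

Using $1/v=1/2+\pi^2/(3w^2)+O(w^{-4})$ and choosing $w=\lceil(4\pi^2N/3)^{1/3}\rceil$, we find the duration
\begin{equation}
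T=\frac N2+\left(\frac{3\pi}{4}\right)^{2/3}N^{1/3}+O(1).\label{asym}
\end{equation}

We now show that a term of order $N^{1/3}$ is unavoidable. Consider any sequence with $F=1$. For $0<k\le\pi$ put $z=\sin(k/2)$ and define, for all integers $j$,
\[
h_j(\tau)=2zj-\cos[k(j-1)-2\tau\sin k].
\]
The cosine changes by at most $2z$ between neighboring sites, so $h_{j+1}\ge h_j$. Equation~(\ref{cont}) then gives
\begin{align}
\frac{d}{d\tau}\sum_jh_jp_j&=\sum_j\dot h_jp_j+\sum_{j=1}^{N-1}(h_{j+1}-h_j)I_j\nonumber\\
&\le\sum_jp_j(\dot h_j+h_{j+1}-h_{j-1})=4z,
\end{align}
and therefore $h_N(T)-h_1(0)\le4zT$. By the intermediate value theorem we can choose $k\in(0,\pi]$ such that
\begin{equation}
k(N-1)-2T\sin k=\pi.\label{kchoice}
\end{equation}
Then $h_N(T)-h_1(0)=2z(N-1)+2$. In terms of $D=2T-(N-1)$, the inequality reads $Dz\ge1$.

Next, $k-\sin k\ge\frac43z^3$, because both sides vanish at $k=0$ and their derivatives are $2z^2$ and $2z^2\cos(k/2)$. Also $\sin k\le2z$. Equation~(\ref{kchoice}) now yields
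\begin{align*}
\tfrac43(N-1)z^3&\le(N-1)(k-\sin k)=\pi+D\sin k\\
&\le\pi+2Dz\le(\pi+2)(Dz)^3.
\end{align*}
Dividing by $z^3$ gives Eq.~(\ref{low}). The argument uses only Eq.~(\ref{cont}), so it also covers complex couplings of modulus at most one and arbitrarily large $\veps_j(\tau)$.

For large $N$, the ratio $(T_N-N/2)/N^{1/3}$ thus lies between $0.31$ and $1.78$. The pulses (\ref{pulses}) are also useful for short chains. With $w=6$ they take a time $\pi(N+3)/(3\sqrt3)$, which is below the static limit $\frac\pi4\sqrt{N^2-1}$ for all $N\ge11$. For $N=100$ and $w=12$ they take $109\pi/6\simeq57.1$, compared with $25\pi\simeq78.5$ for the spin couplings.

\section{Robust transfer between the end dots in linear time}
\label{sec:robust}

We now let $\gamma<1$ and begin with two neighboring dots. Let $\sigma_{x,y,z}$ be the Pauli matrices on their two states, and let $Y(\phi)=e^{-\ri\phi\sigma_y}$. In particular, $Y(\pi/2)$ takes the left state to the right one. We claim that, for $0<\zeta\le1/2$, the rotation $Y(\phi)$ can be realized to within $\zeta$ in operator norm, for all $g\in[\gamma,1]$, in a time
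\begin{equation}
G(\zeta)=K_0\gamma^{-1}\ln(1/\zeta).\label{gate}
\end{equation}
Here and below $K_0,K_1,\dots$ are absolute constants.

The claim is a standard consequence of the theory of composite pulses \cite{LYC}. We use two results in the form given in Ref.~\cite{GSLW}.

(i) (Theorems 3 and 5.) Let $d$ be odd. Let $P$ be a real odd polynomial of degree at most $d$, and $Q$ a real even polynomial of degree at most $d-1$, with $P(y)^2+(1-y^2)Q(y)^2\le1$ on $[-1,1]$. Then there are phases $\chi_0,\dots,\chi_d$ such that, for all $\theta\in[0,\pi]$, the matrix $V=e^{\ri\chi_0\sigma_z}\prod_{a=1}^d(e^{\ri\theta\sigma_x}e^{\ri\chi_a\sigma_z})$ has $\mathrm{Re}\,V_{11}=P(\cos\theta)$ and $\mathrm{Im}\,V_{12}=Q(\cos\theta)\sin\theta$.

(ii) (Lemma 25.) There is a real odd polynomial $S$ of degree $d=O(\gamma^{-1}\ln(1/\zeta))$ with $|S|\le1$ on $[-1,1]$ and $S\ge1-\zeta^2/2$ on $[\gamma/2,1]$.

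Opposite detunings of the two dots produce any $e^{\ri\chi\sigma_z}$ in a time at most $\pi$. Opening the barrier for a time $\pi/4$, between two such phase shifts, produces $e^{\ri\theta\sigma_x}$ with $\theta=\pi g/4$. Both $\sin\theta$ and $\cos\theta$ exceed $\gamma/2$. We apply (i) with $P(y)=S(y)\cos\phi$ and $\sqrt{1-y^2}\,Q(y)=S(\sqrt{1-y^2})\sin\phi$. Since $V\in SU(2)$,
\begin{align*}
\|V-e^{\ri\phi\sigma_x}\|^2&=2-2S(\cos\theta)\cos^2\phi\\
&\quad-2S(\sin\theta)\sin^2\phi\le\zeta^2.
\end{align*}
Two more phase shifts turn $e^{\ri\phi\sigma_x}$ into $Y(\phi)$, which proves the claim.

Applying $Y(\pi/2)$ to the bonds in turn transfers the electron with error at most $N\zeta$. For a fixed total error, this takes a time of order $N\ln N$. No better choice of two-dot pulses removes the logarithm. To see this, suppose the bonds are operated one after another, bond $j$ for a time $\tau_j$, and let $b_j(g_j)$ be the amplitude for failing to cross it. Then $F=\prod_j(1-|b_j|^2)$.

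Each $b_j(g)$ is an entire function with $|b_j(0)|=1$ and $|b_j(g)|\le e^{\tau_j|\mathrm{Im}\,g|}$. Let $\mu_j$ be the maximum of $|b_j|$ on $[\gamma,1]$. The two-constants theorem \cite{Ransford}, for the disk $|g|<2$ slit along $[\gamma,1]$, gives $1\le\mu_j^{\kappa}e^{2\tau_j(1-\kappa)}$. Here $\kappa=\kappa(\gamma)>0$ is the harmonic measure of the slit at $g=0$. Hence $\mu_j^2\ge e^{-4\tau_j/\kappa}$, and by convexity the worst choice of couplings has
\[
-\ln F\ge\sum_j\mu_j^2\ge(N-1)\,e^{-4T/[\kappa(N-1)]}.
\]
Even $F\ge1/2$ therefore requires $T\ge\frac\kappa4(N-1)\ln(N-1)$.

To do better, we correct the errors in one part of the chain while the electron advances through another. Several ingredients have precedents. Alternating an operation with its inverse underlies Grover's fixed-point recursion \cite{Grover}, which triples the duration at each level. Sending one particle in a superposition of time bins is used in error filtration and related schemes \cite{filter}. Error reduction without a logarithmic cost is known for quantum algorithms with auxiliary registers \cite{BJY}, and blocks of growing size keep the space overhead of concatenated codes bounded \cite{YK}. The new element here is an echo that squares the error, fits in a single chain, and leaves the speed almost unchanged.

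Consider $M$ consecutive segments, which we call links, each with at least two dots. Let $L_i$ and $R_i$ be the first and last dots of link $i$. One more dot $R_0$ precedes the first link, and one more dot $L_{M+1}$ follows the last. Suppose that each link has a sequence of duration at most $T$ and error at most $s$, where $0<s\le1/2$. We will construct a sequence from $R_0$ to $L_{M+1}$ whose error and duration satisfy
\begin{subequations}\label{echo}
\begin{align}
s'&\le7Ms^2,\label{echos}\\
T'&\le(M+3)\left[T+K_1\gamma^{-1}\ln(1/s)\right].\label{echoT}
\end{align}
\end{subequations}

Fix the couplings, and write the action of the propagator $U_i$ of link $i$ as
\[
U_i\ket{L_i}=\omega_i\sqrt{1-s_i^2}\,\ket{R_i}+\ket{e_i}.
\]
Here $|\omega_i|=1$, and the stray amplitude $\ket{e_i}$ lies in link $i$, is orthogonal to $\ket{R_i}$, and has norm $s_i\le s$. Since $\bra{L_i}U_i^{-1}\ket{e_i}=\braket{e_i}{e_i}$, we have
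\[
U_i^{-1}\ket{e_i}=\ket{d_i}+s_i^2\ket{L_i},\qquad\braket{L_i}{d_i}=0,
\]
with $\ket{d_i}$ in link $i$. These two equations imply
\begin{subequations}\label{three}
\begin{align}
U_i\ket{L_i}&\simeq\omega_i\ket{R_i}+\ket{e_i},\\
U_i^{-1}\ket{e_i}&\simeq\ket{d_i},\\
U_i(\ket{d_i}-\ket{L_i})&\simeq-\omega_i\ket{R_i},\label{third}
\end{align}
\end{subequations}
where the omitted vectors have norms at most $s^2$, $s^2$ and $2s^2$, respectively. For the last line, note that its left side equals $-\omega_i\sqrt{1-s_i^2}\,\ket{R_i}-s_i^2U_i\ket{L_i}$.

Equations~(\ref{three}) describe the echo. A first packet crosses the link, is taken out, and leaves $\ket{e_i}$ behind. The link is then run backwards. When a second packet of opposite sign crosses it, the old stray amplitude reappears and cancels the new one. Both packets acquire the same unknown phase $\omega_i$. The first packet does not have to wait for the cancellation and can cross the next links in the meantime.

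The full sequence is as follows, with $Y_i$ denoting a rotation of the neighboring dots $R_i$ and $L_{i+1}$.
\begin{enumerate}
\item Apply $Y_0(3\pi/4)$. It takes $\ket{R_0}$ to $(\ket{L_1}-\ket{R_0})/\sqrt2$.
\item For $q=1,\dots,M+2$, perform the following round. Apply $U_q$, $U_{q-1}^{-1}$ and $U_{q-2}$ simultaneously, omitting those whose index is not in $\{1,\dots,M\}$. Then apply simultaneously $Y_q(\pi/2)$, if $q\le M$, and $Y_{q-2}(\pi/2)$, if $2\le q\le M+1$.
\item Apply $Y_M(-\pi/4)$. It takes $(\ket{L_{M+1}}-\ket{R_M})/\sqrt2$ to $\ket{L_{M+1}}$.
\end{enumerate}
Simultaneous operations act on disjoint sets of dots, and all unused controls are zero. Each rotation is realized with accuracy $\zeta=s^2$. There are $M+2$ layers of link operations, each lasting at most $T+2\pi$, and $M+3$ layers of rotations, each lasting $G(s^2)$. This gives Eq.~(\ref{echoT}).

To bound the error, we first replace the $2M+2$ rotations by exact ones. By unitarity, this changes the final state by at most $(2M+2)s^2\le4Ms^2$. Put $\Omega_i=\omega_1\cdots\omega_i$, with $\Omega_0=1$. We compare the state before round $q$ with $\ket{\Phi_q}/\sqrt2$, where
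\begin{align}
\ket{\Phi_q}&=\Omega_{q-1}\ket{L_q}+\Omega_{q-2}\ket{e_{q-1}}\nonumber\\
&\quad+\Omega_{q-3}(\ket{d_{q-2}}-\ket{L_{q-2}}).
\end{align}
At the ends of the chain this is modified as follows. For $q\le2$ the third term is $-\ket{R_0}$. For $q=1$ and $q=M+2$ the second term is absent. For $q=M+2$ the first term is $\Omega_M\ket{L_{M+1}}$. Step 1 prepares $\ket{\Phi_1}/\sqrt2$ exactly.

Up to the vectors omitted in Eqs.~(\ref{three}), the link operations of round $q$ take $\ket{\Phi_q}$ to
\[
\Omega_q\ket{R_q}+\Omega_{q-1}\ket{e_q}+\Omega_{q-2}(\ket{d_{q-1}}-\ket{R_{q-2}}).
\]
The rotations then take $\ket{R_q}$ to $\ket{L_{q+1}}$ and $\ket{R_{q-2}}$ to $\ket{L_{q-1}}$. They leave $\ket{e_q}$ and $\ket{d_{q-1}}$ unchanged, because $\braket{R_q}{e_q}=\braket{L_{q-1}}{d_{q-1}}=0$. The result is $\ket{\Phi_{q+1}}$. The first two and last two rounds work in the same way, with one packet waiting on $R_0$ or $L_{M+1}$, and the last round yields $\Omega_M(\ket{L_{M+1}}-\ket{R_M})$.

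Each of Eqs.~(\ref{three}) is used once per link, and the omitted vectors keep their norms under the later evolution. The final state is therefore within $4Ms^2/\sqrt2\le3Ms^2$ of $\Omega_M\ket{L_{M+1}}$. Adding the error of the rotations proves Eq.~(\ref{echos}).

The new sequence starts and ends on single dots, so it can serve as a link in a longer chain. To iterate, call a triple $(\ell,\beta,\eta)$ \emph{achievable} if every chain of $n\ge\ell$ dots has a sequence of duration at most $\beta n$ and error at most $\eta n/\ell$. Suppose this holds with an integer $\ell\ge2$ and $0<\eta\le1/4$. Let $m\ge2$ be an integer and let $n\ge m\ell$.

Put $M=\lfloor(n-2)/\ell\rfloor$, so that $m/2\le M\le n/\ell$. Divide the $n-2$ inner dots into $M$ links whose lengths differ by at most one. These lengths lie in $[\ell,2\ell]$ and do not exceed $n/M+1\le(n/M)(1+1/\ell)$. Equations~(\ref{echo}) with $s=2\eta$ then show that $(m\ell,\beta',28m\eta^2)$ is achievable, where
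\begin{equation}
\beta'=\Big(1+\frac6m\Big)\left[\Big(1+\frac1\ell\Big)\beta+\frac{K_1\ln(1/\eta)}{\gamma\ell}\right].\label{step}
\end{equation}

Starting from integers $m_0,\ell_0\ge2$, we use this step at levels $\nu=0,1,\dots$ with
\begin{equation}
m_\nu=m_0(\nu+1)^2,\qquad\eta_\nu=\frac{\exp(-2^\nu)}{112\,m_\nu},
\end{equation}
so that $\ell_\nu=\ell_0m_0^\nu(\nu!)^2$. Since $m_{\nu+1}\le4m_\nu$, we have $28m_\nu\eta_\nu^2\le\eta_{\nu+1}$. Thus, if $(\ell_0,\beta_0,\eta_0)$ is achievable, so is every $(\ell_\nu,\beta_\nu,\eta_\nu)$, with $\beta_\nu$ given by iterating Eq.~(\ref{step}). The costs of all the levels are summable:
\begin{gather*}
\sum_\nu\frac6{m_\nu}=\frac{\pi^2}{m_0},\qquad\sum_\nu\frac1{\ell_\nu}\le\frac2{\ell_0},\\
\sum_\nu\frac{\ln(1/\eta_\nu)}{\ell_\nu}=\sum_\nu\frac{2^\nu+\ln(112m_\nu)}{\ell_0m_0^\nu(\nu!)^2}=O\Big(\frac{\ln m_0}{\ell_0}\Big).
\end{gather*}
The time per dot is therefore bounded independently of the level,
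\begin{equation}
\beta_\nu\le\exp\Big(\frac{\pi^2}{m_0}+\frac2{\ell_0}\Big)\left[\beta_0+\frac{K_2\ln m_0}{\gamma\ell_0}\right].\label{beta}
\end{equation}

For a chain of $N\ge\ell_0$ dots, take the level with $\ell_\nu\le N<\ell_{\nu+1}$. The duration is at most $\beta_\nu N$, and the error is at most $m_\nu\eta_\nu<\exp(-2^\nu)$. For fixed $m_0$ and $\ell_0$, Stirling's formula gives $\ln N=[2+o(1)]\,\nu\ln\nu$, so that $\nu=[\frac12+o(1)]\ln N/\ln\ln N$. Because $\frac12\ln2>\frac13$, Eq.~(\ref{err}) follows for all sufficiently large $N$.

It remains to supply an achievable triple with $\eta_0=1/(112\,e\,m_0)$. For arbitrary $\gamma$, take $m_0=\ell_0=2$ and apply $Y(\pi/2)$ to the bonds in turn, with the fixed accuracy $\zeta=\eta_0/2$. The error on $n$ dots is at most $\eta_0n/\ell_0$, and $\beta_0=G(\eta_0/2)$. Equation~(\ref{beta}) gives
\begin{equation}
T\le K_3N/\gamma.\label{strong}
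\end{equation}

For small $\delta=1-\gamma$, we start instead from the pulses (\ref{pulses}), taken as the controls $u_j$, and choose
\[
m_0=\lceil\delta^{-2/5}\rceil,\qquad\ell_0=\lfloor\eta_0/(2\delta)\rfloor=\Theta(\delta^{-3/5}).
\]
By Eq.~(\ref{asym}), the duration on $n\ge\ell_0$ dots is at most $\beta_0n$, with $\beta_0=\frac12+K_4\ell_0^{-2/3}$. There is an absolute $\delta_0\in(0,\frac12]$ such that $\ell_0\ge2$ and $\beta_0\le1$ whenever $\delta\le\delta_0$. The actual Hamiltonian differs from that with all $g_j=1$ by at most $2\delta$ in norm. The error is therefore at most $2\delta\beta_0n\le\eta_0n/\ell_0$, as required.

The quantities $1/m_0$, $\ell_0^{-2/3}$ and $(\ln m_0)/\ell_0$ are all $O(\delta^{2/5})$. Equation~(\ref{beta}) thus gives $\beta_\nu\le\frac12+O(\delta^{2/5})$, which implies Eq.~(\ref{time}) for $\delta\le\delta_0$. For $\delta>\delta_0$, Eq.~(\ref{time}) follows from Eq.~(\ref{strong}) once $C\ge2K_3\delta_0^{-2/5}$. This completes the proof of Eqs.~(\ref{res2}).

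\section{Conclusions}
\label{sec:concl}

We have shown that complete transfer through a chain of QDs takes a time $N/2+\Theta(N^{1/3})$, asymptotically a factor $\pi/2$ shorter than with any static couplings. Static uncertainty in the tunneling rates costs only a constant factor, which tends to one as the uncertainty vanishes. In long chains, the speed and the robustness offered separately by the two methods of Ref.~\cite{PL} can thus be obtained together. A spin qubit can be carried across a register at a finite velocity without calibrating the individual barriers. The sequence leading to Eq.~(\ref{strong}) uses only $u_j=0$ and $u_j=1$, so it does not even require knowing how a tunneling rate depends on its gate voltage.

The construction assumes that the dots and barriers can be addressed individually, that barriers can be closed completely, and that the $g_j$ stay constant during the transfer. It does not correct unknown shifts of the dot energies. For shifts bounded by $W$ we have only the elementary estimate that they add at most $WT$ to the error. Equations~(\ref{res1}) hold for every $N$, but Eqs.~(\ref{res2}) are asymptotic. Their constants are large and have not been optimized, and we do not claim an advantage for the nested echo in present-day arrays. The exact coefficient of $N^{1/3}$ remains open, as do the best dependence of the speed on $1-\gamma$ and the smallest error attainable in linear time.

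Since only Eq.~(\ref{eom}) was used, the results also apply to the transfer probability of a single excitation in a spin chain and of light in an array of waveguides.

\end{document}
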